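\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Steiner Point Removal with Distortion $O(\log k)$:\\ A Short Proof by Random Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Steiner point removal problem asks for a minor of a weighted graph that lives on a given set of $k$ terminals and approximately preserves the distances between them. Filtser proved that a randomized algorithm achieves distortion $O(\log k)$ with probability $1-O(1/k)$. We give a short, self-contained proof of this result. After a change of edge lengths, the minor is obtained by contracting the cells of a single randomly shifted Voronoi diagram. The charging scheme and the coupling of the earlier proofs are replaced by one inequality, which is proved by raising the shifts of a set of terminals.
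\end{abstract}

\section{Introduction}
When only a few vertices of a large graph matter, one would like to discard the others and keep both the geometry and the structure of the graph. Taking a minor is a natural way to keep the structure, since properties such as planarity survive it.

The \emph{Steiner point removal} (SPR) problem asks how much of the geometry can be kept as well. Its input is an undirected graph $G=(V,E)$ with positive edge weights and a set $K\subseteq V$ of $k$ \emph{terminals}. A solution with \emph{distortion} $\alpha$ is a weighted minor $M$ of $G$ with vertex set $K$ such that
\[
d_G(t,t')\le d_M(t,t')\le\alpha\cdot d_G(t,t')\qquad\text{for all }t,t'\in K.
\]

Gupta \cite{Gup01} obtained distortion $8$ on trees. Chan, Xia, Konjevod and Richa \cite{CXKR06} showed that this is optimal and posed the problem for arbitrary graphs. Kamma, Krauthgamer and Nguyen \cite{KKN15} answered with a ball-growing algorithm of distortion $O(\log^5k)$. Its analysis was sharpened to $O(\log^2k)$ by Cheung \cite{Che18} and to $O(\log k)$ by Filtser \cite{Fil18}, and this is still the best bound known.

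The simplest earlier proof that we know of is Filtser's second one \cite{Fil19}, which uses the Relaxed-Voronoi algorithm. It dispenses with the rounds of ball growing, but the core of the analysis remains. Edges are subdivided, detours and slices on a shortest path are followed as the clusters appear, and each detour is charged to an interval. The dependent charges are then coupled with independent variables, to which a concentration bound is applied.

We prove the same guarantee without these steps (Theorem~\ref{thm:main}). Our clusters are given by a formula, so there is no process to follow. The proof occupies Sections~\ref{sec:alg}--\ref{sec:dist} and relies on no outside result beyond the inequalities of Jensen and Markov.

Our algorithm differs from the one for which \cite{Fil18} states the theorem. For completeness, Appendix~\ref{app:ball} proves the statement for that algorithm too. The main proof does not use the appendix.

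\subsection{Related Work}
Some graphs require distortion $\Omega(\sqrt{\log k})$ \cite{CCCZ26}, which improves a bound of Chen and Tan \cite{CT24}. Graphs that exclude a fixed minor admit constant distortion \cite{CCL24}. For a bound of $O(\log k)$ on the \emph{expected} distortion of each pair, see \cite{EGK14}, and see \cite{FKT19} for a simpler proof. The difficulty in SPR is that one minor must serve all pairs.

Clustering by exponential shifts is due to Miller, Peng and Xu \cite{MPX13}. Filtser \cite{Fil20} applied it to SPR, with a separate partition for each distance scale, and obtained polylogarithmic distortion. Gupta and Talwar \cite{GT13} treat all scales at once by giving the terminals random speeds, but their clusters need not be connected.

\subsection{Technical Ideas}
Let $D(v)$ be the distance from $v$ to the nearest terminal. Near $v$, the clustering should work at scale $D(v)$. We therefore measure lengths relative to $D$, in a discrete and directed variant of the quasihyperbolic metric \cite{GP76}, and run the clustering of \cite{MPX13} once. Each terminal gets an exponential shift of mean $\lambda=\Theta(1/\log k)$, and each vertex joins the terminal of highest \emph{score}, that is, shift minus distance. The clusters are connected, and with high probability every $v$ joins a terminal within distance $O(D(v))$.

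As in \cite{Che18,Fil18}, we cut a shortest path into intervals of length about $D/\log k$. A cluster can meet an interval only if its terminal is a \emph{contender} at the first vertex of the interval, meaning that its score there is within $\lambda$ of the best. The number of contenders at one vertex is known to have a geometric tail (see \cite{MPVX15,Fil20}). These numbers, however, are dependent along the path.

The main new step is to count \emph{distinct} contenders, for all the vertices together. Take any set $T$ of contenders that includes all the winners, and raise the shifts in $T$ by $\lambda$. Then the set of contenders becomes exactly $T$. So an outcome with many contenders has exponentially many images, and each image reveals the set that was raised. Such outcomes must be rare (Lemma~\ref{lem:key}). This argument is in the spirit of Ta-Shma's proof of the isolation lemma \cite{TaS15}, which perturbs the weights of a winning set.

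\section{Preliminaries}
We assume that $G$ is connected and $k\ge2$. We write $w$ for the edge weights, $d=d_G$, and $D(v)=\min_{s\in K}d(s,v)$. Note that $|D(u)-D(v)|\le d(u,v)$. The vertices outside $K$ are \emph{Steiner vertices}, and they have $D(v)>0$.

A \emph{terminal partition} divides $V$ into clusters $\{V_s\}_{s\in K}$ such that $s\in V_s$ and $G[V_s]$ is connected. Its \emph{induced minor} $M$ is obtained by contracting each $V_s$ to $s$ and giving each resulting edge $\{s,s'\}$ the weight $d(s,s')$. The triangle inequality gives $d_M\ge d$ on $K$, so only the upper bound on $d_M$ needs proof.

\subsection{Exponential Distribution}
Let $\Exp(\lambda)$ be the distribution on $[0,\infty)$ with density $\frac1\lambda e^{-z/\lambda}$. Suppose that $\delta=(\delta_s)_{s\in K}$ has independent $\Exp(\lambda)$ coordinates. Adding $\lambda$ to one coordinate divides the joint density by $e$. Hence, for every measurable $B\subseteq[0,\infty)^K$ and every $T\subseteq K$ with indicator vector $\mathbf 1_T$,
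\begin{equation}\label{eq:shift}
\Pr[\delta\in B+\lambda\mathbf 1_T]=e^{-|T|}\cdot\Pr[\delta\in B].
\end{equation}

\section{Algorithm}\label{sec:alg}
Define a directed graph $H$ on $V$. Whenever $\{u,v\}\in E$ and $v$ is a Steiner vertex, $H$ has an arc from $u$ to $v$ of length
\[
c(u,v)=\ln\frac{D(u)+w(u,v)}{D(v)}\ \ge\ 0 .
\]
No arc enters a terminal. Let $h(u,v)\in[0,\infty]$ be the distance from $u$ to $v$ in $H$.

\begin{algorithm}[ht]
\caption{Shifted Voronoi minor of $(G,K)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $\lambda=\frac1{3\ln k}$. Draw independent shifts $\delta_s\sim\Exp(\lambda)$ for $s\in K$.
\STATE Define the \emph{score} of a terminal $s$ at a vertex $v$ as $f_s(v)=\delta_s-h(s,v)$.
\STATE Put each $v$ in the cluster $V_s$ of the terminal with the highest score at $v$. Break ties by a fixed order on $K$.
\RETURN the minor $M$ induced by $\{V_s\}_{s\in K}$.
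\end{algorithmic}
\end{algorithm}

Two runs of Dijkstra's algorithm find the clusters. The first computes $D$. The second runs in $H$, with each terminal $s$ starting at time $\max_{s'}\delta_{s'}-\delta_s$. The edge weights of $M$ take $k$ further runs.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} returns a minor $M$ of $G$ with vertex set $K$. With probability at least $1-\frac1k$, all $t,t'\in K$ satisfy
\[
d_G(t,t')\le d_M(t,t')\le 350\ln k\cdot d_G(t,t').
\]
\end{theorem}

\section{Covering Properties}
The triangle inequality in $H$ gives, for every terminal $s$ and all vertices $u,v$,
\begin{equation}\label{eq:lip}
f_s(v)\ge f_s(u)-h(u,v).
\end{equation}

\begin{lemma}\label{lem:cover}
The clusters form a terminal partition, and $d(s,v)\le e^{\delta_s}D(v)$ for every $v\in V_s$.
\end{lemma}
\begin{proof}
At a terminal $s$, only $s$ has a finite score, so $s\in V_s$. Now let $v\in V_s$. On a shortest path in $G$ from a nearest terminal to $v$, each edge increases $D$ by exactly its weight. This path therefore has length $0$ in $H$, and some terminal has a nonnegative score at $v$. It follows that $h(s,v)\le\delta_s$.

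Let $s=u_0,\dots,u_m=v$ be a shortest path in $H$. For $u=u_i$, inequality \eqref{eq:lip} is an equality for $s$. So a terminal that beats $s$ at $u_i$, by score or by the tie-breaking order, would also beat it at $v$. Hence the whole path lies in $V_s$, and $G[V_s]$ is connected.

Finally, $d(s,u_i)\le e^{h(s,u_i)}D(u_i)$ for all $i$. This is trivial for $i=0$, and by induction
\[
d(s,u_{i+1})\le d(s,u_i)+w(u_i,u_{i+1})\le e^{h(s,u_i)}\bigl(D(u_i)+w(u_i,u_{i+1})\bigr)=e^{h(s,u_{i+1})}D(u_{i+1}).\qedhere
\]
\end{proof}

\section{Clustering Analysis}\label{sec:intervals}
Any shortest path between two terminals can be cut at the terminals that it visits. So it suffices to bound $d_M(t,t')$ for pairs joined by a shortest path $P$ whose inner vertices are all Steiner vertices. Fix such $t,t'$ and $P$, and let $\Delta=d(t,t')$.

Set $\eps=\lambda/3=\frac1{9\ln k}<\frac16$. We divide the inner vertices of $P$ into \emph{intervals}, going from $t$ to $t'$. The first inner vertex $x$ not yet in an interval becomes an \emph{anchor}. Its interval consists of $x$ and all later inner vertices $v$ with $d(x,v)<\eps D(x)$. Let $X$ be the set of anchors, and let $x(v)$ be the anchor of $v$. None of this depends on the shifts.

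The part of $P$ from an anchor $x$ to the next anchor, or to $t'$ if there is none, has length at least $\eps D(x)$. These parts share no edge. Together with $|D(v)-D(x)|\le d(x,v)$, this gives
\begin{equation}\label{eq:net}
\sum_{x\in X}D(x)\le\frac\Delta\eps
\qquad\text{and}\qquad
(1-\eps)D(x(v))\le D(v)\le(1+\eps)D(x(v)).
\end{equation}

Call a terminal $s$ a \emph{contender} at a vertex $x$ if $f_s(x)>\max_{s'\in K}f_{s'}(x)-\lambda$.

\begin{lemma}\label{lem:contender}
If an inner vertex $v$ of $P$ lies in $V_s$, then $s$ is a contender at $x(v)$.
\end{lemma}
\begin{proof}
For an edge $\{a,b\}$ between two Steiner vertices,
\[
c(a,b)+c(b,a)=\ln\Bigl(1+\frac{w(a,b)}{D(a)}\Bigr)+\ln\Bigl(1+\frac{w(a,b)}{D(b)}\Bigr)\le\frac{w(a,b)}{D(a)}+\frac{w(a,b)}{D(b)}.
\]
Summing along $P$ from $x=x(v)$ to $v$ and using \eqref{eq:net}, we get
\[
h(x,v)+h(v,x)\le\frac{2\,d(x,v)}{(1-\eps)D(x)}<3\eps=\lambda .
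\]
Let $s'$ have the highest score at $x$. Since $s$ has the highest score at $v$, two applications of \eqref{eq:lip} give
\[
f_s(x)\ge f_s(v)-h(v,x)\ge f_{s'}(v)-h(v,x)\ge f_{s'}(x)-h(x,v)-h(v,x)>f_{s'}(x)-\lambda.\qedhere
\]
\end{proof}

\section{Bounding the Number of Contenders}
For $Y\subseteq V$, let $N(Y)$ be the set of terminals that are contenders at one or more vertices of $Y$.

\begin{lemma}\label{lem:key}
For every fixed $Y\subseteq V$, we have $\E\bigl[(4/3)^{|N(Y)|}\bigr]\le4^{|Y|}$.
\end{lemma}
\begin{proof}
Write $N=N(Y)$, and let $W$ be the set of terminals whose clusters meet $Y$. Then $W\subseteq N$ and $|W|\le|Y|$.

Fix $T\subseteq K$. Take any shifts for which $W\subseteq T\subseteq N$, and add $\lambda$ to $\delta_s$ for each $s\in T$. Since $W\subseteq T$, the highest score at each vertex of $Y$ rises by exactly $\lambda$. So a terminal is now a contender at $y\in Y$ if and only if its new score exceeds the old highest score at $y$. No terminal outside $T$ achieves this. Every terminal of $T$ achieves it at some $y$, because $T\subseteq N$. Thus the new set of contenders is exactly $T$, and \eqref{eq:shift} gives
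\[
\Pr[N=T]\ \ge\ e^{-|T|}\Pr[W\subseteq T\subseteq N]\ \ge\ 3^{-|T|}\Pr[W\subseteq T\subseteq N].
\]
Summing over $T$ and applying the binomial theorem,
\[
1\ \ge\ \E\Bigl[\sum_{T:\,W\subseteq T\subseteq N}3^{-|T|}\Bigr]
=\E\bigl[3^{-|W|}(4/3)^{|N|-|W|}\bigr]
=\E\bigl[4^{-|W|}(4/3)^{|N|}\bigr]
\ \ge\ 4^{-|Y|}\,\E\bigl[(4/3)^{|N|}\bigr].\qedhere
\]
\end{proof}

Routing through a terminal that is a contender at the anchor $x$ will cost $O(D(x))$. With the convention $\max\emptyset=0$, we therefore define the \emph{cost} of $P$ as
\[
F=\sum_{s\in K}\max\{D(x): x\in X,\ s\text{ is a contender at }x\}.
\]

\begin{lemma}\label{lem:cost}
$\Pr[F>54\,\Delta\ln k]\le k^{-3}$.
\end{lemma}
\begin{proof}
For $\tau\in[0,1]$, let $X_\tau=\{x\in X:D(x)>\tau\Delta\}$. Every anchor has $D(x)\le\Delta$, so by \eqref{eq:net},
\[
\int_0^1|N(X_\tau)|\,d\tau=\frac F\Delta
\qquad\text{and}\qquad
\int_0^1|X_\tau|\,d\tau=\sum_{x\in X}\frac{D(x)}\Delta\le9\ln k .
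\]
Jensen's inequality for the exponential function now gives
\[
(4/3)^{F/\Delta}\cdot4^{-9\ln k}\le\int_0^1(4/3)^{|N(X_\tau)|}\cdot4^{-|X_\tau|}\,d\tau .
\]
By Lemma~\ref{lem:key}, the right side has expectation at most $1$. By Markov's inequality, the probability in question is at most $4^{9\ln k}(3/4)^{54\ln k}\le k^{-3}$.
\end{proof}

\section{Bounding the Distortion}\label{sec:dist}
It remains to turn $P$ into a walk in $M$. This step is the same as in \cite{Fil18,Fil19}, and it applies to any terminal partition.

\begin{claim}\label{clm:route}
Split the inner vertices of $P$ into consecutive subpaths $I_1,\dots,I_m$, and suppose that both ends of $I_i$ lie in the cluster $V_{s_i}$. Then, for any choice of $y_i\in I_i$,
\[
d_M(t,t')\le\Delta+2\sum_{i=1}^md(s_i,y_i).
\]
\end{claim}
\begin{proof}
Put $s_0=y_0=t$ and $s_{m+1}=y_{m+1}=t'$. Some edge of $P$ has one end in $V_{s_i}$ and the other in $V_{s_{i+1}}$, so $s_i$ and $s_{i+1}$ are equal or adjacent in $M$. Hence
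\[
d_M(s_i,s_{i+1})= d(s_i,s_{i+1})\le d(s_i,y_i)+d(y_i,y_{i+1})+d(y_{i+1},s_{i+1}).
\]
Sum over $i$. The $y_i$ appear in order along $P$, so the middle terms add up to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each shift exceeds $1$ with probability $e^{-1/\lambda}=k^{-3}$. Use Lemma~\ref{lem:cost} for each of the at most $\binom k2$ pairs considered in Section~\ref{sec:intervals}. With probability at least $1-\bigl(k+\binom k2\bigr)k^{-3}\ge1-\frac1k$, all shifts are at most $1$ and every such pair has $F\le54\,\Delta\ln k$. Assume that this happens, and fix a pair.

Choose the subpaths greedily. Let $y_i$ be the first inner vertex not in $I_1\cup\dots\cup I_{i-1}$, let $V_{s_i}$ be its cluster, and let $I_i$ run from $y_i$ to the last inner vertex in $V_{s_i}$. The terminals $s_1,\dots,s_m$ are then distinct. By Lemma~\ref{lem:cover} and \eqref{eq:net},
\[
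d(s_i,y_i)\le e\,D(y_i)\le e(1+\eps)D(x(y_i))\le3.2\,D(x(y_i)).
\]
By Lemma~\ref{lem:contender}, $s_i$ is a contender at $x(y_i)$, so $\sum_iD(x(y_i))\le F$. Claim~\ref{clm:route} yields
\[
d_M(t,t')\le\Delta+6.4\,F\le350\ln k\cdot\Delta.\qedhere
\]
\end{proof}

\appendix
\section{The Ball-Growing Algorithm}\label{app:ball}
Here we prove the theorem for the algorithm analyzed in \cite{Fil18}. The timing argument, the detours and the slices come from that paper. We replace its coupling and the subsequent concentration argument by one supermartingale.

The algorithm runs on a preprocessed graph. We use only that this graph has at most $k^4$ vertices and that $D(v)\ge1$ for its Steiner vertices. Let $\eta=\frac1{20\ln k}$, $r=1+\eta\le1.1$ and $\lambda_\ell=\eta r^\ell$. Initially $V_s=\{s\}$ and $R_s=0$ for each $s\in K$, and $U$ denotes the current set of unclustered vertices. In round $\ell=0,1,\dots$, the terminals take one step each, in a fixed order. In its step, $s$ increases $R_s$ by an independent $q\sim\Exp(\lambda_\ell)$ and takes all vertices within distance $R_s$ of $s$ in $G[U\cup V_s]$. When $U$ is empty, the induced minor is returned.

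\begin{theorem}
With probability $1-O(1/k)$, the ball-growing algorithm has distortion $O(\log k)$.
\end{theorem}
\begin{proof}
For $v\in U$, define the \emph{gap} $g_s(v)=d_{G[U\cup V_s]}(s,v)-R_s>0$. A step of $s$ takes $v$ if $q\ge g_s(v)$, and otherwise lowers $g_s(v)$ by $q$.

\medskip\noindent\emph{Timing.} We first show that, with probability $1-O(k^{-2})$, all vertices are taken and
\begin{equation}\label{eq:time}
d(s,v)\le3r^\ell\le27D(v)\qquad\text{whenever $s$ takes $v$ in round $\ell$.}
\end{equation}
Let $S_m$ be a sum of independent variables $\Exp(\lambda_0),\dots,\Exp(\lambda_m)$, whose means add up to $r^{m+1}-1$. For $z\in[0,1]$ we have $(1-z/2)^{-1}\le e^z$ and $(1+z)^{-1}\le e^{-z/2}$. So Markov's inequality, applied to $e^{S_m/(2\lambda_m)}$ and to $e^{-S_m/\lambda_m}$, gives
\[
\Pr[S_m\ge3r^m]\le e^{(r-3/2)/\eta}\le k^{-8},
\qquad
\Pr[S_m\le r^m/8]\le e^{-5/(16\eta)}\le k^{-6}\quad\text{if }r^m\ge8.
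\]
After round $m$, the radius $R_s$ is distributed as $S_m$. For each pair $(s,v)$, apply the first bound to the last $m$ with $3r^m\le d(s,v)$, if there is one. A union bound gives the left inequality in \eqref{eq:time}.

For the right inequality, let $g(v)=\min_sg_s(v)$, and set $g(v)=0$ once $v$ is taken. Initially $g(v)\le D(v)$. Consider any moment at which $g(v)=g_s(v)=\gamma>0$, and fix a shortest path from $s$ to $v$ in $G[U\cup V_s]$. Its unclustered vertices form a suffix $\pi$ of length less than $\gamma$. The gap $g_s(v)$ stays equal to $\gamma$ until one of two things happens.
\begin{itemize}
\item The terminal $s$ takes its step. Then $g(v)\le\max\{0,\gamma-q\}$ afterwards.
\item Another terminal $s'$ takes a vertex of $\pi$. This means $q\ge q_0:=\min_{u\in\pi}g_{s'}(u)$. Before the step $g_{s'}(v)\le q_0+\gamma$, so after it $g(v)\le\max\{0,\gamma-(q-q_0)\}$. By memorylessness, $q-q_0$ has the same distribution as a fresh $q$.
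\end{itemize}
Thus $g(v)$ never increases. In round $\ell$, it reaches $0$ or drops by at least an $\Exp(\lambda_\ell)$ variable independent of the earlier rounds. So $v$ survives round $m$ with probability at most $\Pr[S_m\le D(v)]$. Take the first $m$ with $r^m\ge8D(v)$. This probability is then at most $k^{-6}$, and $r^m\le9D(v)$. A union bound over $v$ completes the proof of \eqref{eq:time}.

\medskip\noindent\emph{Charging.} Fix $t,t',P$ and form intervals as in Section~\ref{sec:intervals}, now with $\eps=\eta/40$. All inner vertices start out \emph{active}. A step that takes an active vertex is a \emph{hit}. Its \emph{detour} is the subpath from the first to the last active vertex taken, and all vertices of the detour become inactive. In particular, active vertices are always unclustered. A \emph{slice} is a maximal run of active vertices inside one interval, and its weight is $D(x)$, where $x$ is the anchor of the interval.

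Before a step of $s$ in round $\ell$, let $y$ be an active vertex minimizing $g_s(y)$, and let $\omega=D(x(y))\le\Delta/2$. The step is a hit exactly when $q\ge g_s(y)$, and in that case we charge $\omega$. Put
\[
\Phi=(\text{total charge})+2\cdot(\text{total weight of the slices}).
\]
A hit with $D(y)>3r^\ell$ violates \eqref{eq:time}. If one occurs, we freeze $\Phi$ at its value before that hit.

Any other hit has $\omega\le4r^\ell$. Its detour contains $y$, so the only slice that it can split in two is the slice of $y$. Hence $\Phi$ rises by at most $3\omega$. If $q\ge g_s(y)+\eps\omega$, then this whole slice is taken and $\Phi$ falls by at least $\omega$. Given a hit, the latter condition fails with probability at most $\eps\omega/\lambda_\ell\le\frac1{10}$, by memorylessness. By convexity, $\frac1{10}e^{3z}+\frac9{10}e^{-z}\le1$ on $[0,\frac12]$, since this holds at both ends. Taking $z=\omega/\Delta$ shows that $e^{\Phi/\Delta}$ is a supermartingale.

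Initially $\Phi\le2\Delta/\eps$, by \eqref{eq:net}. By the maximal inequality for nonnegative supermartingales, $\Phi$ never exceeds $(2/\eps+3\ln k)\Delta=O(\log k)\Delta$, except with probability $k^{-3}$.

\medskip\noindent\emph{Distortion.} With probability $1-O(1/k)$, both \eqref{eq:time} and this bound on $\Phi$ hold for all pairs. The ends of a new detour are active when it is created, so it contains every earlier detour that it meets. The maximal detours therefore partition the inner vertices of $P$. Each has both ends in one cluster $V_s$ and contains its vertex $y$, for which $d(s,y)\le27D(y)\le28\omega$. By Claim~\ref{clm:route}, $d_M(t,t')\le\Delta+56\Phi=O(\log k)\Delta$.
\end{proof}

\end{document}
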